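\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ql}{\Q_\ell}
\newcommand{\Zl}{\Z_\ell}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Tate}{\mathcal{T}}
\newcommand{\QED}{\hfill$\square$}
\newcommand{\statement}[2]{\par\medskip\noindent{\itshape #1. --- #2}\par\medskip}
\newcommand{\step}[1]{\par\bigskip{\itshape #1.}}

\begin{document}

\begin{center}
{\Large A NOTE ON TATE CLASSES AND SEMISIMPLICITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\small\noindent
{\bf Abstract.} Moonen proved that, in characteristic~$0$, the algebraicity of Tate classes forces the Galois action on $\ell$-adic cohomology to be semisimple. We give a proof in which a short pigeonhole argument takes the place of $p$-adic Hodge theory. The proof needs neither motives nor Hilbert's irreducibility theorem.
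\medskip

\noindent
{\it Mathematics subject classification:} 14C25, 14F20, 11F80\par}
\bigskip\bigskip

\noindent
Throughout, $\ell$ is a prime number and $K$ is a finitely generated extension of~$\Q$, with algebraic closure~$\Kbar$ and absolute Galois group~$\Gamma_K$. The $\ell$-adic cyclotomic character is denoted by~$\chi$.

For a smooth projective $K$-scheme $X$ put $H^i(X)=H^i(X_{\Kbar},\Ql)$. The elements of $H^{2n}(X)(n)$ that are fixed by some open subgroup of~$\Gamma_K$ are the Tate classes. They form a subspace $\Tate^n(X)$, which contains the classes of algebraic cycles. The two halves of the Tate conjecture over~$K$ read as follows.
\begin{itemize}
\item[(S)] The $\Gamma_K$-modules $H^i(X)(n)$ are semisimple, for all $X$, $i$ and $n$.
\item[(T)] The classes of codimension~$n$ cycles on $X_{\Kbar}$ span $\Tate^n(X)$ over~$\Ql$, for all $X$ and $n$.
\end{itemize}

We give a simpler proof of the main result of \cite{Moonen}.

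\statement{Theorem~1 {\rm (Moonen)}}{If {\rm (T)} holds over~$K$, then so does {\rm (S)}.}

The plan is Moonen's. Over a suitable base field, the determinant of a Galois submodule gives a Tate class, and (T) then provides a complement to the submodule. The hard step is the first one. In \cite{Moonen}, and in Andr\'e's later treatment \cite{Andre}, it rests on Faltings's theorem \cite{Faltings} that \'etale cohomology is Hodge--Tate, together with the description of Hodge--Tate characters. We replace both by the elementary Lemma~3, which we prove in full. This is a special case of the six exponentials theorem, and the idea of applying that theorem to Galois characters is due to Serre; see Remark~(ii). For the second step we follow an argument of Scholze \cite[Remark~(iv)]{Moonen}. Beyond the basic properties of \'etale cohomology we use three theorems, all of which are also needed in the earlier proofs: the Kronecker--Weber theorem, Deligne's theorem on Frobenius eigenvalues, and the polarizability of the cohomology of a complex projective manifold.

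Assume (T) from now on. Twisting by a character does not affect semisimplicity, so it is enough to treat $H^i(X)$. Recall also that semisimplicity is unchanged when a profinite group is replaced by an open subgroup, by Clifford's theorem in one direction and by averaging in the other.

\step{Reduction to a purely transcendental field}
Write $K$ as a finite extension of $K_0=\Q(t_1,\ldots,t_r)$, with $r\ge0$. Then (T) holds over~$K_0$, because extending scalars from $K_0$ to~$K$ changes neither the geometric fibre of a scheme nor its Tate classes. Let $X_0$ be the scheme $X$ regarded over~$K_0$. It is smooth and projective, and $X_{\Kbar}$ is an open and closed $\Gamma_K$-stable part of $(X_0)_{\Kbar}$. Hence $H^i(X)$ is a direct summand of the $\Gamma_K$-module $H^i(X_0)$, and it suffices to prove that the latter is semisimple under $\Gamma_{K_0}$.

So let $K=\Q(t_1,\ldots,t_r)$, and put $\Gamma=\Gamma_K$ and $H=H^i(X)$. Fix a $\Gamma$-submodule $V\subset H$ of dimension $m\ge1$, and let $\psi\colon\Gamma\to\Zl^\times$ be the character by which $\Gamma$ acts on $\wedge^mV$. We have to find a $\Gamma$-stable complement to~$V$.

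\step{The determinant of\/ $V$}
We are going to show, without using (T), that
\begin{equation}\label{det}
\psi^2=\chi^{-mi}\quad\text{on an open subgroup of }\Gamma.
\end{equation}
The group $\Zl^\times$ is the product of a finite group and $U=1+2\ell\Zl$, and $U$ is a free $\Zl$-module of rank~$1$ under exponentiation. Let $x\mapsto\langle x\rangle$ be the projection onto~$U$. The first lemma is well known.

\statement{Lemma~2}{Every continuous homomorphism $\varphi\colon\Gamma\to U$ is of the form $\langle\chi\rangle^b$ with $b\in\Zl$.}

\noindent{\it Proof.}
For $r=0$, the Kronecker--Weber theorem says that the cyclotomic characters identify $\Gamma^{\rm ab}$ with $\prod_p\Z_p^\times$. The factors with $p\ne\ell$ and the torsion of $\Zl^\times$ have finite, hence trivial, image in~$U$. So $\varphi$ factors through $\langle\chi\rangle$, as required.

By induction it remains to see that if $K=F(t)$, then $\varphi$ factors through~$\Gamma_F$. Let $I\subset D\subset\Gamma$ be inertia and decomposition groups at a closed point of~$\mathbb{P}^1_F$. The group $D$ acts by conjugation on $I\cong\hat\Z(1)$ through its action on roots of unity. Thus $\varphi(\tau)=\varphi(g\tau g^{-1})=\varphi(\tau)^{\chi(g)}$ for $\tau\in I$ and $g\in D$. The residue field is finitely generated, so we can choose $g$ with $\chi(g)\ne1$, and we get $\varphi(I)=1$. Since $\mathbb{P}^1_{\overline F}$ is simply connected, the inertia groups topologically generate the kernel of $\Gamma\to\Gamma_F$. \QED
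\medskip

Call an algebraic integer a {\it Weil $q$-number of weight~$w$} if all its complex conjugates have absolute value~$q^{w/2}$.

\statement{Lemma~3}{Let $a\in\Zl$, let $w\ge0$ be an integer, and let $q_1,\ldots,q_4>1$ be powers of four distinct primes, all lying in~$U$. If each $q_s^a\in\Zl$ is a Weil $q_s$-number of weight~$w$, then $2a=w$.}

\noindent{\it Proof.}
Let $E\subset\Ql$ be the number field generated by the $q_s^a$, and let $M=\{x_1<x_2<\cdots\}$ be the multiplicative monoid generated by the~$q_s$. Counting the monomials with all four exponents at most $j^{1/4}$ shows that
\[
x_j\le(q_1q_2q_3q_4)^{j^{1/4}}.
\]
For $x\in M$ and integers $u,v\ge0$, the number $x^{u+av}$ is an integer of~$E$ whose conjugates have absolute value $x^{u+wv/2}$.

Suppose that $2a\ne w$. If $q_1^{u+av}=1$ with $u,v\in\Z$, then $u+av=0$, and complex absolute values give $u+wv/2=0$; hence $u=v=0$. The characters $x\mapsto x^{u+av}$ of~$M$ are therefore distinct, and so they are linearly independent.

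Take a large integer $N$ and consider the functions
\[
f(x)=\sum_{0\le u,v<N^2}c_{uv}\,x^{u+av},\qquad c_{uv}\in\Z.
\]
More than $\ell^{N^6}$ of them have $0\le c_{uv}\le\ell^{N^2}$ for all $u,v$, whereas there are only $\ell^{N^6}$ possibilities for the residues of $f(x_1),\ldots,f(x_{N^3})$ modulo~$\ell^{N^3}$. Subtracting two functions with the same residues, we obtain an $f$ whose coefficients are not all zero, with
\[
|c_{uv}|\le\ell^{N^2},\qquad f(x_1)\equiv\cdots\equiv f(x_{N^3})\equiv0\pmod{\ell^{N^3}\Zl}.
\]
By linear independence, $f$ does not vanish on all of~$M$. Let $j$ be the least index with $f(x_j)\ne0$, and put $n=\max(j,N^3)$.

We claim that $\ell^{n-1}$ divides $f(x_j)$ in~$\Zl$. For $j\le N^3$ this holds by construction, so let $j=n>N^3$. The binomial series expresses $f$ as an element of $\Zl[[x-1]]$. As $f$ vanishes at the distinct points $x_1,\ldots,x_{j-1}$ of $1+\ell\Zl$, it is divisible in this ring by $(x-x_1)\cdots(x-x_{j-1})$. At $x=x_j$ each of these factors is divisible by~$\ell$, which proves the claim.

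The norm of $f(x_j)$ from $E$ to~$\Q$ is thus a nonzero integer divisible by~$\ell^{n-1}$. On the other hand, $N^2\le n^{2/3}$ and $j^{1/4}\le n^{1/4}$, so every conjugate of $f(x_j)$ has absolute value at most
\[
N^4\,\ell^{N^2}\,x_j^{(1+w/2)N^2}\le\exp\bigl(Cn^{11/12}\bigr),
\]
with $C$ independent of~$N$. Hence $(n-1)\log\ell\le[E:\Q]\,C\,n^{11/12}$. Since $n\ge N^3$, this is false for large~$N$. \QED
\medskip

We can now prove \eqref{det}. Lemma~2, applied to $\langle\psi\rangle$, gives an $a\in\Zl$ such that $\psi=\chi^{-a}$ on the open subgroup $\Delta=\psi^{-1}(U)\cap\chi^{-1}(U)$. Extend $X$ to a smooth projective scheme over a dense open subscheme $S$ of $\operatorname{Spec}\Z[1/\ell][t_1,\ldots,t_r]$. By smooth and proper base change, $\Gamma$ acts on~$H$ through its quotient $\pi_1(S)$. Choose four closed points of~$S$ with distinct residue characteristics. For the $s$-th point, let $\sigma_s\in\Delta$ lift a positive power of the geometric Frobenius. Then $\chi(\sigma_s)=q_s^{-1}$, where $q_s\in U$ is a positive power of the order of the residue field.

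Deligne's theorem \cite[Th\'eor\`eme~1.6]{Deligne} states that the eigenvalues of the geometric Frobenius on $H^i$ of a smooth projective variety over $\mathbb{F}_q$ are Weil $q$-numbers of weight~$i$. The number $q_s^a=\psi(\sigma_s)$ is a product of $m$ eigenvalues of $\sigma_s$ on~$H$, so it is a Weil $q_s$-number of weight~$mi$. Lemma~3 gives $2a=mi$, and \eqref{det} follows.

\step{Construction of a complement}
The hypothesis (T) enters only through the next lemma, which is a classical consequence of Hodge theory (compare \cite{Kleiman}).

\statement{Lemma~4}{Let $Y$ be a smooth projective $K$-scheme and let $0\ne\xi\in\Tate^k(Y)$. There is a linear form $\lambda$ on $H^{2k}(Y)(k)$, invariant under an open subgroup of\/~$\Gamma$, such that $\lambda(\xi)\ne0$.}

\noindent{\it Proof.}
We may suppose that $Y$ is connected, of dimension~$d$. Choose a hyperplane class $h\in H^2(Y)(1)^\Gamma$, and an embedding $\Kbar\subset\C$, so that $H^{2k}(Y)(k)=H^{2k}(Y(\C),\Q(k))\otimes\Ql$. By the hard Lefschetz theorem \cite[\S6.2]{Voisin}, each element of this space is uniquely a sum $y=\sum_jh^{k-j}y_j$, over $0\le j\le\min(k,d-k)$, with $y_j\in H^{2j}(Y)(j)$ and $h^{d-2j+1}y_j=0$. Define
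\[
B(y,z)=\sum_j(-1)^j\int_Yh^{d-2j}\,y_j\,z_j.
\]
This bilinear form is $\Gamma$-invariant, and it is defined over~$\Q$ on Betti cohomology. By the Hodge--Riemann relations \cite[\S6.3]{Voisin} it is positive definite on the rational Hodge classes, and in particular on the $\Q$-span $A$ of the classes of algebraic cycles. Hence $B$ is nondegenerate on $A\otimes\Ql$, which by (T) equals $\Tate^k(Y)$. Choose $\eta\in\Tate^k(Y)$ with $B(\xi,\eta)\ne0$, and take $\lambda=B(-,\eta)$. \QED
\medskip

Put $k=mi$ and $Y=X^{2m}$, and choose a basis of $\Ql(k)$. Antisymmetrization and the K\"unneth formula give equivariant inclusions
\[
(\wedge^mH\otimes\wedge^mH)(k)\subset H^{\otimes2m}(k)\subset H^{2k}(Y)(k).
\]
Let $\omega$ be a generator of $\wedge^mV$. By \eqref{det}, $\xi=\omega\otimes\omega$ is a nonzero Tate class. Take $\lambda$ as in Lemma~4, invariant under the open subgroup~$\Gamma'$, and set
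\[
W=\bigl\{x\in H \bigm| \lambda\bigl((x\wedge y)\otimes\omega\bigr)=0\ \text{ for all }y\in\wedge^{m-1}V\bigr\}.
\]
This subspace is $\Gamma'$-stable, because $\Gamma'$ preserves $\lambda$, $V$ and the line $\Ql\omega$. Its codimension is at most $\dim\wedge^{m-1}V=m$. If $0\ne x\in V$, then $x\wedge y=\omega$ for some $y\in\wedge^{m-1}V$, and since $\lambda(\xi)\neq0$ we have $x\notin W$. Therefore $H=V\oplus W$. Averaging the projection $H\to V$ over $\Gamma/\Gamma'$ gives a $\Gamma$-equivariant projection onto~$V$, whose kernel is the complement we were looking for. This proves Theorem~1. \QED
\bigskip

\noindent
{\it Remarks.} --- (i) In the proof of Lemma~4 it is enough to know that $\Tate^k(Y)$ is spanned by rational Hodge classes that lie in it. So, as in \cite[Remark~(i)]{Moonen}, algebraic cycles may be replaced by motivated cycles or by absolute Hodge classes.

(ii) The $\ell$-adic six exponentials theorem is due to Lang \cite{Lang} and Serre \cite{SerreExp}. Our proof of Lemma~3 is their auxiliary function argument in a stripped-down form. We can afford a fourth prime, and we ask only for congruences at the first $N^3$ points, so that a direct count replaces Siegel's lemma. Serre \cite[Chapter~III, \S3]{SerreAb} used the theorem to prove that rational semisimple abelian $\ell$-adic representations are locally algebraic, over $\Q$ and over composita of quadratic fields. Waldschmidt's theorem \cite{Waldschmidt} extends this to all number fields, and B\"ockle and Hui \cite{BH} apply it to abelian constituents of non-abelian representations. For $K=\Q$, formula \eqref{det} can also be deduced from these results. The point of this note is that their easiest case, which can be proved directly, is enough for Theorem~1.

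(iii) The earlier proofs descend to a number field by Serre's specialization theorem \cite[\S10.6]{SerreMW}, which rests on Hilbert irreducibility. We avoid this because Lemma~2 holds over $\Q(t_1,\ldots,t_r)$. If one does invoke that theorem, then Theorem~1 for $K=\Q$ and our first reduction show, as in \cite{Moonen}, that (T) over~$\Q$ alone implies (S) over every finitely generated field of characteristic~$0$.

(iv) Andr\'e \cite{Andre} recasts Moonen's argument in terms of observable subgroups, and gives a refinement in which (T) is assumed only for the powers of~$X$. We do not treat that refinement here, since our reduction brings in the conjugates of~$X$ over~$K_0$, nor do we treat fields of positive characteristic.

{\small
\begin{thebibliography}{99}

\bibitem{Andre}
Y.~Andr\'e,
{\it On the observability of Galois representations and the Tate conjecture.}
arXiv:2303.06549 (2023).

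\bibitem{BH}
G.~B\"ockle and C.-Y.~Hui,
{\it Weak abelian direct summands and irreducibility of Galois representations.}
arXiv:2404.08954 (2024).

\bibitem{Deligne}
P.~Deligne,
{\it La conjecture de Weil.~I.}
Inst.\ Hautes \'Etudes Sci.\ Publ.\ Math.\ 43 (1974), 273--307.

\bibitem{Faltings}
G.~Faltings,
{\it $p$-adic Hodge theory.}
J.\ Amer.\ Math.\ Soc.\ 1 (1988), 255--299.

\bibitem{Kleiman}
S.~Kleiman,
{\it Algebraic cycles and the Weil conjectures.}
In: Dix expos\'es sur la cohomologie des sch\'emas. North-Holland, Amsterdam, 1968, 359--386.

\bibitem{Lang}
S.~Lang,
{\it Introduction to transcendental numbers.}
Addison-Wesley, Reading, 1966.

\bibitem{Moonen}
B.~Moonen,
{\it A remark on the Tate conjecture.}
J.\ Algebraic Geom.\ 28 (2019), 599--603. arXiv:1709.04489.

\bibitem{SerreExp}
J-P.~Serre,
{\it D\'ependance d'exponentielles $p$-adiques.}
S\'em.\ Delange--Pisot--Poitou 7 (1965--66), no.~2, expos\'e~15.

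\bibitem{SerreAb}
J-P.~Serre,
{\it Abelian $\ell$-adic representations and elliptic curves.}
Benjamin, New York, 1968.

\bibitem{SerreMW}
J-P.~Serre,
{\it Lectures on the Mordell--Weil theorem.}
Aspects of Math.\ E15. Vieweg, Braunschweig, 1997.

\bibitem{Voisin}
C.~Voisin,
{\it Hodge theory and complex algebraic geometry.~I.}
Cambridge Stud.\ Adv.\ Math.\ 76. Cambridge University Press, 2002.

\bibitem{Waldschmidt}
M.~Waldschmidt,
{\it Transcendance et exponentielles en plusieurs variables.}
Invent.\ Math.\ 63 (1981), 97--127.

\end{thebibliography}
}

\end{document}
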